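\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}

\title{On the Noether number and the exponent of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In characteristic zero the polynomial invariants of a non-cyclic group of order $p^n$ and exponent $p^{n-j}$ are generated in degrees below $2j^2p^{n-j}$.
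For each $k$, an indecomposable invariant of degree at least $p^{n-k}$ exists exactly when the group has a cyclic subgroup of index at most $p^k$, with finitely many exceptions in all and none for $p\ge (k+1)(k+4)/2$.
The Noether number of the Heisenberg group of order $p^3$ lies between $3p-2$ and $5p-4$.
\end{abstract}

\section{Introduction}

Let a finite group $G$ act linearly on a finite dimensional vector space $V$ over a field $\F$ in which $|G|$ is invertible.
Write $\beta(G,V)$ for the least $d$ such that the invariants of degree at most $d$ generate $\F[V]^G$.
The Noether number $\beta(G):=\sup_V\beta(G,V)$ is at most $|G|$ (see \cite{noether}, \cite{fleischmann}, \cite{fogarty}) and at least the order of any cyclic subgroup (see \cite{schmid}).
The groups with $\beta(G)\ge\frac12|G|$ were listed by Cziszter and Domokos \cite{CzD:large}.
Cziszter \cite{Cz} then proved, in characteristic zero or greater than $p$, that the $p$-groups with $\beta(G)\ge\frac1p|G|$ are those with a cyclic subgroup of index at most $p$, together with $C_2^3$ and $H_3$.
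Here $H_p$ is the Heisenberg group of order $p^3$ and exponent $p$ ($p$ odd), and the heart of his proof is the estimate $\beta(H_p)\le p^2-1$ for $p\ge5$.
For smaller values of $\beta(G)/|G|$, Heged\H us, Mar\'oti and Pyber \cite[Section~3]{HMP} showed that a nilpotent group has a characteristic cyclic subgroup of index at most $(|G|/\beta(G))^5$.
The purpose of this article is to extend Cziszter's criterion from $p$ to every power of $p$:

\begin{theorem}\label{main}
Let $\F$ have characteristic zero and let $k\ge1$.
\begin{enumerate}[(i)]
\item If $p\ge\frac12(k+1)(k+4)$, then a finite $p$-group $G$ satisfies
\begin{align}\label{large}
\beta(G)\ge\frac1{p^k}|G|
\end{align}
if and only if it has a cyclic subgroup of index at most $p^k$.
\item For the remaining primes $p$ this equivalence fails for only finitely many $p$-groups, up to isomorphism.
\end{enumerate}
\end{theorem}

For $k=1$ the condition in (i) reads $p\ge5$, exactly as in \cite{Cz}.
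Behind Theorem~\ref{main} is the fact that the trivial lower bound $\beta(G)\ge\exp(G)$ is never far from the truth:

\begin{theorem}\label{exponent}
Let $\F$ have characteristic zero and let $G$ be a finite $p$-group with $|G|/\exp(G)=p^j$, where $j\ge1$. Then:
\begin{enumerate}[(i)]
\item $\beta(G)<2j^2\exp(G)$;
\item $\beta(G)<\frac12j(j+3)\exp(G)$ if $p\ge2j$;
\item $\beta(G)\le\exp(G)+K(p,j)$, where $K(p,j)$ depends only on $p$ and $j$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) will be reduced to a single inequality.
An \emph{$N_p$-series of length $\nu$} is a chain of subgroups $G=G_1\supseteq G_2\supseteq\cdots$ with $G_{\nu+1}=1$, such that $[G_i,G_l]\subseteq G_{i+l}$ and $g^p\in G_{pi}$ for all $i,l\ge1$ and $g\in G_i$. Repetitions are allowed.

\begin{theorem}\label{series}
Let $\F$ have characteristic zero. For any $N_p$-series of length $\nu$ of a non-trivial finite $p$-group $G$ we have
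\[\beta(G)\le1+(p-1)\sum_{i=1}^{\nu}\log_p|G:G_{i+1}|.\]
\end{theorem}

In particular $\beta(H_p)\le5p-4$, which is the right order of magnitude.
We also obtain the optimal exponent $2+o(1)$ in place of the above exponent $5$, and an affirmative answer, for $p$-groups in characteristic zero, to a question of \cite{HMP}.

The proof of Theorem~\ref{series} shows that an alternating sum of partial Reynolds operators is $p$-adically small.
Sums of this kind come from Fogarty's proof of the Noether bound \cite{fogarty}, and the use of divisibility by $p$ is modelled on Olson's treatment of abelian $p$-groups \cite{olson}.
The filtration that measures smallness is of the type introduced by Jennings \cite{jennings} and Lazard \cite{lazard}; the weight we give to $p$ corresponds to the condition imposed on Larson's group valuations \cite{larson}.

This method does not reach small positive characteristics (see Remark~\ref{largechar}).
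For $k=1$, however, a separate argument settles the problem raised at the end of \cite{Cz}:

\begin{theorem}\label{nonmodular}
Let $\F$ be any field of characteristic different from $p$. If $p\ge5$ then $\beta(H_p)<p^2$.
For every prime $p$, the $p$-groups with $\beta(G)\ge\frac1p|G|$ are $C_2^3$, $H_3$ and those with a cyclic subgroup of index at most $p$.
\end{theorem}

Section~\ref{Sec:groups} collects the facts on $p$-groups that we need.
In Section~\ref{Sec:reduction} we deduce Theorem~\ref{exponent}~(i), (ii) from Theorem~\ref{series}, and Theorem~\ref{main} from Theorem~\ref{exponent}, and we give the applications.
Section~\ref{Sec:invariant} contains two lemmas on invariants and the proof of Theorem~\ref{exponent}~(iii).
Theorem~\ref{series} is proved in Section~\ref{Sec:padic}, and positive characteristic is the subject of Section~\ref{Sec:char}.

\section{Some preliminaries on $p$-groups}\label{Sec:groups}

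Throughout, $G$ denotes a group of order $p^n$ and exponent $p^e$, and $j=j(G):=n-e$.
Thus $p^j$ is the least index of a cyclic subgroup.
We write $\gamma_l$ for the terms of the lower central series and $\cl(G)$ for the nilpotency class.
If $G$ is non-cyclic then $|G:\gamma_2|\ge p^2$, whence
\begin{align}\label{gamma}
|G:\gamma_l|\ge p^l\qquad\text{for }2\le l\le\cl(G)+1.
\end{align}

The Jennings series of $G$ is an $N_p$-series, and by Lazard's formula its $i$th term is $\prod_{lp^h\ge i}\gamma_l^{p^h}$ (see \cite[Chapter~11]{DDMS}). Hence its last non-trivial term has the index
\begin{align}\label{nu}
\nu(G):=\max\{\,l\exp(\gamma_l)/p:\ 1\le l\le\cl(G)\,\}.
\end{align}

If $\cl(G)<p$ then $G$ is regular. In that case the sets $\Omega_i:=\{g:g^{p^i}=1\}$ are normal subgroups, and $|\Omega_i:\Omega_{i-1}|$ is a non-increasing function of $i\ge1$ (see \cite[III.10]{huppert}).

\begin{lemma}\label{length}
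Let $G$ be non-cyclic.
\begin{enumerate}[(i)]
\item We have $\nu(G)\le jp^{e-1}$.
\item If $e\ge2$ and $n\le2j\le p$, then $n\,\nu(G)\le\frac12j(j+3)p^{e-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $l\le j$ it is clear that $l\exp(\gamma_l)\le jp^e$.
For $j<l\le\cl(G)$ we get from \eqref{gamma} that $l\exp(\gamma_l)\le lp^{j-l}p^e\le jp^e$, because $l\le j2^{l-j}$.

(ii) Here $\cl(G)<n\le p$. Let $l$ be maximal with $\exp(\gamma_l)=p^e$.
The indices greater than $l$ contribute at most $\cl(G)p^{e-2}<p^{e-1}$ in \eqref{nu}, so $\nu(G)=lp^{e-1}$.
If $l=1$ then $nl\le2j\le\frac12j(j+3)$.
If $l\ge2$ then $G/\Omega_{e-1}$ has class at least $l$, hence order at least $p^{l+1}$ by \eqref{gamma}.
By regularity $n\ge e(l+1)$, that is $el\le j$. Therefore $nl=el+jl\le j+j^2/e\le\frac12j(j+3)$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $a\in G$ have order $p^e$. Then $Z:=\bra a^{p^j}\ket$ contains $g^{p^j}$ for every $g\in G$, so it is a characteristic subgroup.
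Moreover $\exp(G)=|Z|\exp(G/Z)$, $j(G/Z)=j$ and $|G/Z|\le p^{2j}$.
\end{lemma}

\begin{proof}
The orbits of $\bra g\ket$ on the $p^j$ cosets of $\bra a\ket$ have lengths dividing $p^j$, so $g^{p^j}\in\bra a\ket$.
The order of $g^{p^j}$ divides that of $a^{p^j}$, hence $g^{p^j}\in Z$.
Consequently $G/Z$ has exponent $p^{\min\{e,j\}}$, attained by $aZ$, and order $p^{j+\min\{e,j\}}$.
\end{proof}

\begin{lemma}\label{kernel}
Let $j\ge1$, $e\ge5j$ and $t:=p^{3j}$. Then $G$ has a normal subgroup $N$ such that:
\begin{enumerate}[(i)]
\item $|N|\le p^{4j}$, $\exp(N)$ divides $t$, and the centre of $N$ has index at most $t$;
\item $G/N$ is either cyclic of order $p^e/t$, or non-abelian with a cyclic subgroup of order $p^e/t$ and index two.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a$ and $Z$ as in Lemma~\ref{cyclic}. Any $g\in G$ acts on $Z$ as $z\mapsto z^u$ for some integer $u$, and $u^{p^j}\equiv1\pmod{p^{e-j}}$ since $g^{p^j}\in Z$.
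This forces $u\equiv1\pmod{p^{e-2j}}$ for odd $p$, and $u\equiv\pm1\pmod{2^{e-2j}}$ for $p=2$.
So $g$ centralises or inverts $Y:=\bra a^{p^{2j}}\ket$, and the centraliser $M$ of $Y$ has index at most two in $G$.

As $Y$ is central in $M$, the transfer $M\to Y$ is the map $g\mapsto g^{|M:Y|}$.
Since $|M:Y|$ divides $|G:Y|=t$, the map $\varphi(g):=g^t$ is a homomorphism on $M$, too.
Its image is $\bra a^t\ket$, because $a\in M$ and $g^{p^j}\in Z$ for all $g$.
Let $N:=\ker\varphi$. This subgroup is normal in $G$, its exponent divides $t$, and $|N|=|M|t/p^e\le p^jt$.
It contains $\bra a^{p^{e-3j}}\ket$, which has order $t$ and lies in $Y$ as $e\ge5j$. This proves (i).

Finally, $M/N\cong\bra a^t\ket$ is cyclic of order $p^e/t\ge4$. The map $\varphi$ commutes with conjugation, so any element of $G\setminus M$ inverts $M/N$. This proves (ii).
\end{proof}

\section{Reduction of Theorem~\ref{main} to Theorem~\ref{series}}\label{Sec:reduction}

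The Noether number does not change under field extension, so we take $\F$ algebraically closed from now on. Until Section~\ref{Sec:char} it has characteristic zero.
For a subgroup $H$ and a normal subgroup $N$ of a finite group $G$ we have by \cite{schmid} and \cite{sezer}:
\begin{align}\label{schmid}
\beta(H)\le\beta(G)\le|G:H|\,\beta(H),\qquad \beta(G)\le\beta(N)\beta(G/N).
\end{align}
For an abelian group $\beta$ is the Davenport constant, so by \cite{olson}:
\begin{align}\label{olson}
\beta(C_{p^{e_1}}\times\dots\times C_{p^{e_r}})=1+\sum_{i=1}^r(p^{e_i}-1).
\end{align}
Theorem~\ref{series}, applied to the Jennings series, gives
\begin{align}\label{crude}
\beta(G)\le1+(p-1)\,n\,\nu(G).
\end{align}

\begin{proof}[Proof of Theorem~\ref{exponent} (i) and (ii) (assuming Theorem~\ref{series})]
With $Z$ as in Lemma~\ref{cyclic} we have $\beta(G)\le|Z|\beta(G/Z)$ by \eqref{schmid}, that is
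\[\beta(G)/\exp(G)\le\beta(G/Z)/\exp(G/Z).\]
As $j(G/Z)=j$, we may replace $G$ by $G/Z$ and assume that $n\le2j$.
Now \eqref{crude} and Lemma~\ref{length}~(i) yield $\beta(G)\le1+2j^2(p-1)p^{e-1}<2j^2p^e$, which is (i).

If $e\ge2$, then (ii) follows in the same way from Lemma~\ref{length}~(ii).
If $e=1$, then $n=j+1$ and the lower central series is an $N_p$-series of length $\cl(G)\le n-1$.
The numbers $\log_p|G:\gamma_{i+1}|$ for $1\le i\le\cl(G)$ are distinct elements of $\{2,\dots,n\}$, so their sum is at most $\frac12j(j+3)$.
By Theorem~\ref{series} we get $\beta(G)\le1+\frac12j(j+3)(p-1)<\frac12j(j+3)p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (assuming Theorem~\ref{exponent})]
If $j(G)\le k$ then \eqref{large} holds by \eqref{schmid}, for any prime. So let $j(G)\ge k+1$.

(i) In a chain of subgroups from $1$ to $G$ with steps of index $p$, the value of $j$ grows by at most one at each step.
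Hence $j(H)=k+1$ for some subgroup $H$.
As $p\ge\frac12(k+1)(k+4)\ge2(k+1)$, Theorem~\ref{exponent}~(ii) gives $\beta(H)<p\exp(H)=|H|/p^k$.
Then $\beta(G)<|G|/p^k$ by \eqref{schmid}.

(ii) Suppose that \eqref{large} holds, that is $\beta(G)\ge p^{j-k}\exp(G)$.
By Theorem~\ref{exponent}~(i) we have $2^{j-k}<2j^2$, so $j$ is bounded in terms of $k$, as is $p$.
By Theorem~\ref{exponent}~(iii) we have $\exp(G)\le(p^{j-k}-1)\exp(G)\le K(p,j)$.
So $|G|=p^j\exp(G)$ is bounded in terms of $k$.
\end{proof}

\begin{remark}
The bound on $p$ in Theorem~\ref{main}~(i) has to grow with $k$: by \eqref{olson} the group $C_p^{k+2}$ is an exception for every prime $p\le k+1$.
Similarly, $C_p^{j+1}$ shows that the factor $2j^2$ in Theorem~\ref{exponent} cannot be replaced by $o(j)$.
We do not know whether linear bounds hold in these two places.
\end{remark}

For lower bounds we use \cite[Theorem~1.2]{CzD:lower}, which states that
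\begin{align}\label{lower}
\beta(G)\ge\beta(N)+\beta(G/N)-1\qquad\text{for any }N\triangleleft G.
\end{align}

\begin{corollary}\label{examples}
\begin{enumerate}[(i)]
\item For every odd prime $p$ we have $3p-2\le\beta(H_p)\le5p-4$.
\item For all $r,s,t\ge0$ we have $\beta(Q_8^r\times C_4^s\times C_2^t)=1+5r+3s+t$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Theorem~\ref{series} to the series $H_p\supset\gamma_2\supset1$, and \eqref{lower} together with \eqref{olson} to $N=\gamma_2$.

(ii) Let $G_2$ be the product of $C_2^t$ and the Frattini subgroup of $Q_8^r\times C_4^s$.
Then $G\supseteq G_2\supseteq1$ is an $N_2$-series, so $\beta(G)\le1+(2r+s)+(3r+2s+t)$.
The reverse inequality follows from \eqref{lower}, since $\beta(Q_8)=6$ by \cite[Theorem~10.3]{CzD:two}.
\end{proof}

Thus Theorem~\ref{series} is sharp for infinitely many non-abelian groups. The exact value of $\beta(H_p)$ for $p\ge5$ remains open.

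\begin{corollary}
Let $G$ be a finite nilpotent group and $q:=|G|/\beta(G)$.
Then $G$ has a cyclic subgroup of index at most $q^{1+o(1)}$ and a characteristic cyclic subgroup of index at most $q^{2+o(1)}$, as $q\to\infty$.
Neither exponent can be lowered.
\end{corollary}

\begin{proof}
Let $m:=|G|/\exp(G)$, the least index of a cyclic subgroup, and let $\delta(m)=m^{o(1)}$ be its number of divisors.
Apply \eqref{schmid} and Theorem~\ref{exponent}~(i) to the Sylow subgroups. As $2j^2\le(j+1)^3$, we get $\beta(G)\le\delta(m)^3\exp(G)$, that is $q\ge m/\delta(m)^3$.
The product of the subgroups given by Lemma~\ref{cyclic} in the Sylow subgroups is cyclic, characteristic and of index at most $m^2$.
For the last claim take $G=C_{p^e}\times C_{p^e}$. Here $q<p^e=m$, and no non-trivial cyclic subgroup is characteristic.
\end{proof}

Let $B(G)$ be the greatest Noether number of an abelian subgroup of $G$.
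It is asked in \cite[Section~8]{HMP} whether $\beta(G)\le B(G)^{100}$ for every finite group.

\begin{corollary}
For any non-trivial $p$-group $G$ we have
\[\beta(G)\le\cl(G)\cdot\log_p|G|\cdot\exp(G)\le B(G)^4.\]
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{crude}, as $\nu(G)\le\cl(G)p^{e-1}$.
Let $p^r$ be the greatest order of an abelian subgroup. Then $B(G)\ge\max\{r+1,\exp(G)\}$ by \eqref{olson}, and $n\le\frac12r(r+1)$ by \cite[III.7.3]{huppert}.
For $l=\lfloor\cl(G)/2\rfloor+1$ the subgroup $\gamma_l$ is abelian of order at least $p^{\cl(G)/2}$, so $\cl(G)\le2r$.
The middle term is therefore at most $r^2(r+1)\exp(G)\le B(G)^4$.
\end{proof}

\section{Invariant theoretic lemmas}\label{Sec:invariant}

We let $G$ act on $\F[V]$ from the right by $f^g(v):=f(gv)$.
The \emph{Hilbert ideal} $\F[V]^G_+\F[V]$ is generated by the homogeneous invariants of positive degree.
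If it contains $\F[V]_d$ for some $d\ge1$, then it is generated by invariants of degree at most $d$, and applying the Reynolds operator shows that $\beta(G,V)\le d$.

Fix $d\ge1$ and identify $\Q[G^d]$ with the $d$th tensor power of $\Q[G]$.
For $I\subseteq\{1,\dots,d\}$ and $g\in G$ let $g_I\in G^d$ have the entry $g$ at the positions in $I$ and the entry $1$ elsewhere. We set
\begin{align}\label{X}
\tau_I:=\frac1{|G|}\sum_{g\in G}g_I,\qquad
X_d:=\sum_{I}(-1)^{|I|}\tau_I=\frac1{|G|}\sum_{g\in G}(1-g)^{\otimes d}.
\end{align}

\begin{lemma}\label{criterion}
If $1-X_d$ is invertible in $\F[G^d]$, then $\beta(G)\le d$.
\end{lemma}

\begin{proof}
For any $G$-module $V$, the group $G^d$ acts on $(V^*)^{\otimes d}$, and multiplication maps this space onto $\F[V]_d$.
For $I\ne\emptyset$ the image of $(f_1\otimes\dots\otimes f_d)\tau_I$ is
\[\Big(\frac1{|G|}\sum_{g\in G}\prod_{i\in I}f_i^g\Big)\prod_{i\notin I}f_i\ \in\ \F[V]^G_+\F[V].\]
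Since $\tau_\emptyset=1$, the element $1-X_d$ is a signed sum of the $\tau_I$ with $I\ne\emptyset$.
By assumption every tensor has the form $u(1-X_d)$, so $\F[V]_d$ lies in the Hilbert ideal.
\end{proof}

For a finite group $N$ and $m\ge1$, the $m$th Noether number $\beta_m(N)$ is the supremum, over all $N$-modules $W$, of the top degree of $\F[W]^N/(\F[W]^N_+)^{m+1}$.
According to \cite[Lemma~1.4]{CzD:large} we have
\begin{align}\label{betam}
\beta(G)\le\beta_{\beta(G/N)}(N)\qquad\text{for any }N\triangleleft G.
\end{align}
The growth of $\beta_m$ is governed by the degrees of the invariants needed to cut out the zero vector. This principle is due to \cite{CzD:gen}, and we prove the instance of it that we need.

\begin{lemma}\label{slope}
Let $N$ be a finite group whose exponent divides $t$ and whose centre has index at most $t$.
Then there is a constant $c=c(N,t)$ such that $\beta_m(N)\le mt+c$ for all $m\ge1$.
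\end{lemma}

\begin{proof}
First we show that for any non-zero vector $v$ in an $N$-module $W$ some invariant of degree $t$ is non-zero at $v$.
After projecting to a suitable summand we may assume that $W$ is irreducible.
The centre then acts by scalars, so the orbit of the line $\F v$ consists of at most $t$ lines.
Choose a product $f$ of $t$ linear forms which vanishes on all of them except $\F v$, and has $f(v)\ne0$.
The stabiliser $S$ of $\F v$ acts on this line by $t$th roots of unity, whence $\sum_{g\in N}f^g(v)=|S|f(v)\ne0$.

Let $V_1,\dots,V_r$ be the irreducible $N$-modules and $W_0:=\bigoplus_iV_i\otimes\F^{\dim V_i}$.
By the Nullstellensatz there is a $c\ge t$ such that
\begin{align}\label{degt}
\F[W]_d=\F[W]^N_t\,\F[W]_{d-t}\qquad\text{for all }d\ge c
\end{align}
holds for $W=W_0$.
Now let $W=\bigoplus_iV_i\otimes\F^{n_i}$ with $n_i\ge\dim V_i$.
By Weyl's polarisation theorem, or by the Cauchy formula, $\F[W]_d$ is spanned by the translates of $\F[W_0]_d$ under $\prod_i\GL(n_i,\F)$.
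This group commutes with $N$, so \eqref{degt} holds for $W$ with the same $c$.
It passes to direct summands by restriction, so it holds for every $N$-module.

For $d\ge mt+c$ we can apply \eqref{degt} $m+1$ times in succession. The Reynolds operator then gives $\F[W]^N_d\subseteq(\F[W]^N_+)^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exponent} (iii)]
If $e<5j$ then $\beta(G)\le|G|<p^{6j}$. Otherwise take $N$ and $t$ as in Lemma~\ref{kernel}.
By \cite[Theorem~10.3]{CzD:two}, a non-cyclic group $H$ with a cyclic subgroup of index two has $\beta(H)\le\frac12|H|+2$.
So in both cases of Lemma~\ref{kernel}~(ii) we have $\beta(G/N)\le p^e/t+2$.
Now \eqref{betam} and Lemma~\ref{slope} give $\beta(G)\le p^e+2t+c(N,t)$.
As $|N|\le p^{4j}$, there are only finitely many possibilities for $N$ when $p$ and $j$ are fixed.
\end{proof}

\section{The $p$-adic group ring}\label{Sec:padic}

Fix an $N_p$-series of length $\nu$ of the non-trivial group $G$. Its factors $G_i/G_{i+1}$ are elementary abelian.
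Choose $g_1,\dots,g_n\in G$ and weights $1\le w_1\le\dots\le w_n\le\nu$ such that, for each $i$, the $g_s$ with $w_s=i$ lie in $G_i$ and project to a basis of $G_i/G_{i+1}$.
Every element of $G_i$ is then uniquely an ordered product $\prod_{w_s\ge i}g_s^{\alpha_s}$ with $0\le\alpha_s<p$. We set
\[y_s:=g_s-1,\qquad\lambda:=(p-1)\nu,\qquad L:=(p-1)\sum_{s=1}^nw_s.\]

Let $R:=\Z_p[G]$ be the group ring over the $p$-adic integers.
For $m\ge0$ let $R_m$ be the $\Z_p$-span of the products
\[p^ay_{s_1}\cdots y_{s_r}\qquad\text{with }a,r\ge0\text{ and }a\lambda+w_{s_1}+\dots+w_{s_r}\ge m.\]
Then $R_0=R$ and $R_mR_{m'}\subseteq R_{m+m'}$.
For an element $x$ of a group algebra over $\Q_p$ let $\mathsf v(x)$ denote the least $p$-adic valuation of its coefficients.

\begin{lemma}\label{valuation}
For any $x\in R_m$ we have $\mathsf v(x)\ge(m-L)/\lambda$.
\end{lemma}

\begin{proof}
The graded $\F_p$-algebra $\gr R:=\bigoplus_mR_m/R_{m+1}$ is generated by the central class $P$ of $p$, of degree $\lambda$, and the classes $Y_s$ of the $y_s$, of degree $w_s$.
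If $h=\prod_{w_s\ge i}(1+y_s)^{\alpha_s}$ is any element of $G_i$, then expanding the product shows that
\begin{align}\label{linear}
h-1\in\sum_{w_s=i}\alpha_sy_s+R_{i+1}.
\end{align}
With the convention $[g,h]=g^{-1}h^{-1}gh$ we have the identities
\[y_sy_r-y_ry_s=g_rg_s([g_s,g_r]-1),\qquad
y_s^p=(g_s^p-1)-\sum_{l=1}^{p-1}\binom ply_s^l.\]
In the first one $[g_s,g_r]\in G_{w_s+w_r}$ and $g_rg_s\in1+R_1$. So by \eqref{linear} the commutator $Y_sY_r-Y_rY_s$ is a linear combination of $Y_1,\dots,Y_n$.
In the second one $g_s^p\in G_{pw_s}$, and the $l$th term of the sum lies in $R_{\lambda+lw_s}$.
Here $\lambda+lw_s\ge pw_s$, with equality only if $l=1$ and $w_s=\nu$.
So $Y_s^p$ is a linear combination of $Y_1,\dots,Y_n$ and $PY_s$.

By induction on the number of factors $Y_s$ in a monomial it follows that $R_m/R_{m+1}$ is spanned by the elements
\[P^aY_1^{\alpha_1}\cdots Y_n^{\alpha_n}\qquad\text{with }0\le\alpha_s<p\text{ and }a\lambda+\sum_s\alpha_sw_s=m.\]
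In each of them $a\ge\kappa:=\max\{0,\lceil(m-L)/\lambda\rceil\}$.
The same holds in all degrees above $m$, so $R_m\subseteq p^\kappa R+R_{m'}$ for every $m'\ge m$.

Finally, as $w_s\le\lambda$, each product spanning $R_{m'}$ has at least $m'/\lambda$ factors from the ideal $(p,y_1,\dots,y_n)$.
This ideal is nilpotent modulo $p^\kappa R$, because the augmentation ideal of $\F_p[G]$ is nilpotent.
Hence $R_{m'}\subseteq p^\kappa R$ for large $m'$, and so $R_m\subseteq p^\kappa R$.
\end{proof}

Now fix $d\ge1$. Let $T_m\subseteq\Z_p[G^d]$ be the $\Z_p$-span of the tensors $x_1\otimes\dots\otimes x_d$ with $x_i\in R_{m_i}$ and $m_1+\dots+m_d\ge m$.
From the definition and Lemma~\ref{valuation} we get
\begin{align}\label{T}
T_mT_{m'}\subseteq T_{m+m'},\qquad p\in T_\lambda,\qquad
\mathsf v(x)\ge\frac{m-dL}{\lambda}\ \text{ for }x\in T_m.
\end{align}
It is immediate from \eqref{X} and \eqref{linear} that $|G|X_d\in T_d$. Summation over the group gives more:

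\begin{proposition}\label{small}
We have $|G|X_d\in T_m$ for $m=d+(p-1)\sum_{s=1}^n(w_s-1)$.
\end{proposition}

\begin{proof}
For a non-empty set $J\subseteq\{1,\dots,d\}$ let $y_{s,J}\in T_{w_s|J|}$ be the tensor with the factor $y_s$ at the positions in $J$ and the factor $1$ elsewhere.
Then $(g_s)_I-1=\sum_{\emptyset\ne J\subseteq I}y_{s,J}$.
The normal form of the elements of $G$ and the identity $\sum_{\alpha=0}^{p-1}x^\alpha=\sum_{r=0}^{p-1}\binom p{r+1}(x-1)^r$ give
\[|G|\tau_I=\prod_{s=1}^n\ \sum_{r=0}^{p-1}\binom p{r+1}\Big(\sum_{\emptyset\ne J\subseteq I}y_{s,J}\Big)^r,\]
where the product is taken in the order $s=1,\dots,n$. Its expansion consists of the terms
\begin{align}\label{term}
\prod_{s=1}^n\binom p{r_s+1}\,y_{s,J_{s,1}}\cdots y_{s,J_{s,r_s}},
\end{align}
one for each choice of integers $0\le r_s\le p-1$ and non-empty sets $J_{s,l}\subseteq I$.
Fix such a choice and let $U$ be the union of the sets $J_{s,l}$.
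The corresponding term occurs in $|G|X_d$ with the coefficient $\sum_{I\supseteq U}(-1)^{|I|}$, which is zero unless $U=\{1,\dots,d\}$.
So we only need to consider terms for which the numbers $u_s:=\sum_l|J_{s,l}|$ satisfy $u_1+\dots+u_n\ge d$.

If $r_s=p-1$, then $u_s\ge p-1$ and the $s$th factor of \eqref{term} lies in $T_{w_su_s}$.
If $r_s<p-1$, then $p$ divides the binomial coefficient and this factor lies in $T_{\lambda+w_su_s}$.
In both cases the index is at least $u_s+(p-1)(w_s-1)$. Adding these up over $s$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
As $\log_p|G:G_{i+1}|$ is the number of indices $s$ with $w_s\le i$, the bound in the theorem equals
\[d:=1+(p-1)\sum_{s=1}^n(\nu+1-w_s).\]
For this $d$, Proposition~\ref{small} says that $p^nX_d\in T_{n\lambda+1}$. Hence by \eqref{T} we have for every $r\ge1$:
\[\mathsf v(X_d^r)\ge\frac{r(n\lambda+1)-dL}{\lambda}-rn=\frac{r-dL}{\lambda}.\]
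So the series $\sum_{r\ge0}X_d^r$ converges in $\Q_p[G^d]$ to an inverse of $1-X_d$.
In particular $1-X_d$ is not a zero divisor in the finite dimensional algebra $\Q[G^d]$.
It is therefore invertible in $\Q[G^d]\subseteq\F[G^d]$, and $\beta(G)\le d$ by Lemma~\ref{criterion}.
\end{proof}

\section{The case of positive characteristic}\label{Sec:char}

\begin{remark}\label{largechar}
Only finitely many primes occur in the denominators of $(1-X_d)^{-1}$, and Lemma~\ref{criterion} and \eqref{schmid} are valid in every non-modular characteristic.
So for a given group Theorem~\ref{series} holds in all but finitely many characteristics.
The proof of Theorem~\ref{exponent}~(i), (ii) applies Theorem~\ref{series} only to groups of order at most $p^{2j}$, and Theorem~\ref{main}~(i) uses only the case $j=k+1$.
Hence these statements also hold outside a finite set of characteristics, depending on $p$ and $j$, or on $p$ and $k$, respectively.
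We do not know whether any characteristic other than $p$ really has to be excluded.
\end{remark}

For the rest let $p\ge5$, let $\F$ be algebraically closed of characteristic different from $p$, and let $\omega\in\F$ be a primitive $p$th root of unity.
The group $H_p=\bra a,b\ket$ has $p-1$ irreducible modules of dimension $p$, and the others have dimension one.
The $i$th module of dimension $p$ has coordinates $x_l$, indexed by $l\in\Z/p\Z$, with
\[x_l^a=\omega^{il}x_l,\qquad x_l^b=x_{l-1}.\]
Let $W$ be a direct sum of irreducible modules, with such coordinates on its $p$-dimensional summands, and let $\mathcal H\subseteq\F[W]$ be the Hilbert ideal.
Two monomials are \emph{homologous} if one arises from the other by applying an element of $\bra b\ket$ to each factor separately.
We quote two results of Cziszter, both proved without further restriction on the characteristic. Let $u$ be a monomial of degree at least $p^2-1$.

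\begin{enumerate}[(A)]
\item If more than $p$ factors of $u$ are coordinates of one-dimensional summands, then $u\in\mathcal H$. (This is the first step in the proof of \cite[Proposition~15]{Cz}, based on Lemmas~7 and~11 there.)
\item Suppose that there are at most $p$ such factors. Let $v$ be a divisor of $u$ of degree at most $p$ involving none of them, and let $v'$ be homologous to $v$. Then $u$ is congruent modulo $\mathcal H$ to a homologous monomial divisible by $v'$ (see \cite[Proposition~14]{Cz}).
\end{enumerate}

In \cite{Cz} the argument is completed by polarisation, which requires division by integers up to $p$. We use permutations of isomorphic summands instead.

\begin{proof}[Proof of Theorem~\ref{nonmodular}]
Let $d:=p^2-1$ and $W=W_1\oplus\dots\oplus W_d$, where the $W_s$ are arbitrary irreducible modules.
Let $M\subseteq\F[W]$ be the space of the polynomials that are linear in each $W_s$. It suffices to show that $M\subseteq\mathcal H$.
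Indeed, for any module $V$ the space $\F[V]_d$ is spanned by the images of such spaces $M$ under graded equivariant algebra homomorphisms $\F[W]\to\F[V]$. So $\F[V]_d$ will lie in the Hilbert ideal, whence $\beta(H_p)\le d$.

By (A) we may assume that at most $p$ of the $W_s$ are one-dimensional.
As $d-p>(p-1)^2$, some $p$ of the others are isomorphic, say $W_1=\dots=W_p$.
For $\kappa\in(\Z/p\Z)^p$ put $v_\kappa:=x^{(1)}_{\kappa_1}\cdots x^{(p)}_{\kappa_p}$, where $x^{(s)}_l$ is the coordinate $x_l$ on $W_s$.
Let $M'$ be the space of the multilinear forms on $W_{p+1},\dots,W_d$.
All the $v_\kappa$ are homologous, so by (B) we have
\begin{align}\label{span}
M=v_\kappa M'+(M\cap\mathcal H)\qquad\text{for every }\kappa.
\end{align}

The symmetric group $S_p$ permutes $W_1,\dots,W_p$. This action commutes with $H_p$, so it preserves $M$ and $\mathcal H$.
It fixes $v_{(0,\dots,0)}M'$ pointwise, hence by \eqref{span} it is trivial on $M/(M\cap\mathcal H)$.
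Now take $v:=v_{(0,1,\dots,p-1)}$. Each monomial $v^{b^r}$ is $a$-invariant, since its indices add up to zero modulo $p$, and each lies in the $S_p$-orbit of $v$.
Therefore $\sum_{r=0}^{p-1}v^{b^r}$ is an $H_p$-invariant, and for any $f\in M'$ we have
\[p\,vf\equiv\Big(\sum_{r=0}^{p-1}v^{b^r}\Big)f\equiv0\pmod{\mathcal H}.\]
As $p$ is invertible in $\F$, we get $vM'\subseteq\mathcal H$, and $M\subseteq\mathcal H$ follows from \eqref{span}.

This proves that $\beta(H_p)<p^2$ for $p\ge5$. The classification in \cite[Section~3]{Cz} uses the restriction on the characteristic only through this inequality, so the second statement follows as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cz} K.~Cziszter, On the Noether number of $p$-groups, arXiv:1604.01938.

\bibitem{CzD:gen} K.~Cziszter and M.~Domokos, On the generalized Davenport constant and the Noether number, Cent. Eur. J. Math. 11 (2013), 1605--1615.

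\bibitem{CzD:large} K.~Cziszter and M.~Domokos, Groups with large Noether bound, Ann. Inst. Fourier 64 (2014), 909--944.

\bibitem{CzD:two} K.~Cziszter and M.~Domokos, The Noether number for the groups with a cyclic subgroup of index two, J. Algebra 399 (2014), 546--560.

\bibitem{CzD:lower} K.~Cziszter and M.~Domokos, Lower bounds on the Noether number, Transform. Groups 24 (2019); arXiv:1706.03126.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and D.~Segal, Analytic pro-$p$ groups, 2nd ed., Cambridge University Press, 1999.

\bibitem{fleischmann} P.~Fleischmann, The Noether bound in invariant theory of finite groups, Adv. Math. 156 (2000), 23--32.

\bibitem{fogarty} J.~Fogarty, On Noether's bound for polynomial invariants of a finite group, Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 5--7.

\bibitem{HMP} P.~Heged\H us, A.~Mar\'oti and L.~Pyber, Finite groups with large Noether number are almost cyclic, Ann. Inst. Fourier 69 (2019); arXiv:1706.08290.

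\bibitem{huppert} B.~Huppert, Endliche Gruppen I, Springer, 1967.

\bibitem{jennings} S.~A.~Jennings, The structure of the group ring of a $p$-group over a modular field, Trans. Amer. Math. Soc. 50 (1941), 175--185.

\bibitem{larson} R.~G.~Larson, Hopf algebra orders determined by group valuations, J. Algebra 38 (1976), 414--452.

\bibitem{lazard} M.~Lazard, Groupes analytiques $p$-adiques, Publ. Math. IH\'ES 26 (1965).

\bibitem{noether} E.~Noether, Der Endlichkeitssatz der Invarianten endlicher Gruppen, Math. Ann. 77 (1916), 89--92.

\bibitem{olson} J.~E.~Olson, A combinatorial problem on finite Abelian groups I, J. Number Theory 1 (1969), 8--10.

\bibitem{schmid} B.~J.~Schmid, Finite groups and invariant theory, in: Topics in invariant theory, Lecture Notes in Math. 1478, Springer, 1991, 35--66.

\bibitem{sezer} M.~Sezer, Sharpening the generalized Noether bound in the invariant theory of finite groups, J. Algebra 254 (2002), 252--263.

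\end{thebibliography}

\end{document}
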